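\documentclass[12pt]{article}
\usepackage{a4wide,amssymb,amsmath}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\def\gr{{\rm gr}\,}
\def\Kdim{{\rm Kdim}\,}
\def\End{{\rm End}}
\def\CC{{\cal C}}
\def\s{\sigma}
\def\gm{\mathfrak{m}}
\def\gp{\mathfrak{p}}

\begin{document}
\title{Ore Extensions and Filtered Extensions of Jacobson Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A ring is {\em Jacobson} if each of its prime ideals is an
intersection of primitive ideals. It is proved that the Ore extension
$R[x;\s,\delta]$ of a left Noetherian Jacobson ring $R$ is Jacobson,
for {\em every} automorphism $\s$ and {\em every} $\s$-derivation
$\delta$. The cases $\delta=0$ and $\s=1$ are due to Goldie and
Michler (1974) and to Jordan (1975). More generally, a positively
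filtered ring $A$ is Jacobson whenever $\gr A$ is left Noetherian and
the degree zero part of $A$ is Jacobson. No base field and no
commutation relations are assumed. It is also shown that the radical
of $R[x;\s,\delta]$ is nilpotent for every left and right Noetherian
ring $R$. Finally, the other half of the Nullstellensatz, the
endomorphism property, passes to such filtered extensions of $R$ if it
holds for $R[y]$, but need not pass if it holds only for $R$.
\end{abstract}

\section{Introduction}

Throughout, rings have a unit, modules are left modules, and
Noetherian means {\em left} Noetherian. We write $J(A)$ for the
Jacobson radical of a ring $A$. Recall that $A$ is a {\em Jacobson
ring} if $J(A/P)=0$ for all prime ideals $P$. In the commutative case,
the Nullstellensatz says that a finitely generated algebra over a
Jacobson ring is Jacobson.

The first noncommutative case to consider is the {\em Ore extension}
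$$S=R[x;\s,\delta],\qquad xr=\s(r)x+\delta(r)\quad(r\in R),$$
where $\s$ is an automorphism of $R$ and $\delta$ is a
$\s$-derivation. Let $R$ be Jacobson. Then $R[x]$ is Jacobson
\cite{Wat}, whereas $R[x;\s]$ need not be \cite{PS}. If $R$ is also
Noetherian, then $R[x;\s]$ is Jacobson by Goldie and Michler
\cite{GM}, and $R[x;\delta]$ is Jacobson by Jordan \cite{Jor}. This
leaves the following question.

\medskip
{\em Is $R[x;\s,\delta]$ Jacobson for every Noetherian Jacobson ring
$R$?}
\medskip

To my knowledge it has remained open, even for rings that are
Noetherian on both sides (cf.\ the test problems in the appendix of
\cite{GW}). The difficulty is that, for a prime ideal $P$ of $S$, the
ideal $P\cap R$ may be neither semiprime nor stable under $\s$ or
$\delta$. Detailed descriptions of the prime ideals of $S$ need extra
hypotheses, such as commutativity of $R$ \cite{Irv,Goo} or a relation
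$\delta\s=q\s\delta$ \cite{GL}. We show that the answer is yes, as a
special case of the following theorem.

\begin{theorem}\label{main}
Let $A=\bigcup_{n\geq0}A_n$ be a filtered ring such that $\gr A$ is
Noetherian. If $A_0$ is a Jacobson ring, then so is $A$.
\end{theorem}

The closest earlier results on filtered rings concern algebras over a
{\em central} base ring. They are due to Quillen \cite{Qui} and Duflo
\cite{Duf} for enveloping algebras (see also \cite{MR}, Chapter 9),
and to Artin, Small and Zhang \cite{ASZ} for locally finite
filtrations. In Theorem \ref{main} the ring $A_0$ is an arbitrary
Noetherian Jacobson ring. For extensions that are finitely generated
as modules, see \cite{CS,Let}.

One step of the proof resembles Bavula's result that a Carlitz algebra has no
simple module that is torsionfree over its coefficient ring
(\cite{Bav}, Corollary 3.4, which rests on \cite{BvO}). The reason is
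that the Frobenius twist has infinitely many finite orbits, and these
give infinitely many comaximal central elements. We use a similar mechanism
in a form that allows noncommutative coefficients, and apply it to
$A[s]$, where $s$ acts on $A$ through an element of $J(A)$. The use of
an extra variable goes back to Quillen and Duflo. Goldie's reduced
rank takes the place of dimension over a base field.

The paper is organized as follows. In Section \ref{TOR}, the lemma on
comaximal central elements is proved (Lemma \ref{comax}). In Section
\ref{INT}, it is deduced that the elements of $J(A)$ are generically
integral over $A_0$ (Proposition \ref{integral}).

In Section \ref{RAD}, the radicals of $A$ and $A_0$ are compared, and
a sharper form of Theorem \ref{main} is proved (Theorem \ref{prime}).

In Section \ref{ORE}, the question above is answered, graded rings and
generalized Weyl algebras are treated (Corollaries \ref{ore} and
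\ref{graded}), and the radical of an Ore extension is shown to be
nilpotent (Theorem \ref{nilp}).

In Section \ref{END}, endomorphisms of simple modules are considered
(Theorem \ref{endo} and Proposition \ref{example}).

\section{Filtered rings and comaximal central elements}\label{TOR}

{\bf Filtered rings}. A {\em filtration} of a ring $A$ is a chain of
additive subgroups $A_0\subseteq A_1\subseteq\cdots$ with union $A$
such that $1\in A_0$ and $A_mA_n\subseteq A_{m+n}$. Put $A_{-1}=0$ and
$\gr A=\bigoplus_{n\geq0}A_n/A_{n-1}$.

If $\gr A$ is Noetherian, then so is $A$ (\cite{MR}, 1.6.9), and so is
$A_0$, which is a factor ring of $\gr A$. For an ideal $I$ of $A$, the
ring $A/I$ has the filtration $(A_n+I)/I$. Its degree zero part is
$A_0/(A_0\cap I)$, and $\gr(A/I)$ is a factor ring of $\gr A$.

{\bf Comaximal central elements}. The proof of the next lemma is a
variant of the usual proof of generic flatness over a Dedekind base,
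cf.\ \cite{ASZ}.

\begin{lemma}\label{comax}
Let $B$ be a filtered ring with $\gr B$ Noetherian, and let $D=B_0$.
Let $\alpha_1,\alpha_2,\ldots\in D$ be central elements of $B$ with
$D\alpha_i+D\alpha_j=D$ for $i\neq j$. Let $M=Bv$ be a cyclic module
such that $\alpha_iM=M$ for all $i$. Then $\alpha_iDv=Dv$ for all but
finitely many $i$.
\end{lemma}

{\it Proof}. Filter $M$ by $M_n=B_nv$. Then $\gr M$ is a cyclic
$\gr B$-module, and hence Noetherian. The kernel $K_i$ of $\alpha_i$
on $\gr M$ is a submodule. By comaximality, $\alpha_j$ is injective on
$K_i$ for $j\neq i$.

The sum of the $K_i$ is direct. Indeed, if $k_1+\cdots+k_l=0$ with
$k_i\in K_i$, then multiplying by
$\prod_{j\leq l,\,j\neq i}\alpha_j$ shows that $k_i=0$. Therefore
$K_i=0$ for all but finitely many $i$.

Fix such an $i$, take $w\in M_0=Dv$, and write $w=\alpha_iw'$ with
$w'\in M$. If $w'\in M_n\setminus M_{n-1}$ for some $n\geq1$, then the
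class of $w'$ in $M_n/M_{n-1}$ is a nonzero element of $K_i$. This is
impossible, so $w'\in Dv$. $\Box$

{\bf The Carlitz algebras}. Let us see how the lemma contains
\cite{Bav}, Corollary 3.4. The Carlitz algebra is a generalized Weyl
algebra $C=D(\s,H)$ with $D={\cal K}[H]$. Filter it by the absolute
value of the degree; then $\gr C=D(\s,0)$ is Noetherian. The finite
orbits ${\cal O}$ of $\s$ give infinitely many pairwise comaximal
central nonunits $\alpha_{\cal O}\in D$. Each of them would be
bijective on a simple $D$-torsionfree module $Cv$, and none is
surjective on $Dv\simeq D$. So no such module exists.

\section{Elements of the radical are generically integral}\label{INT}

{\bf Reduced rank}. Let $R$ be a Noetherian ring with prime radical
$N$. For an ideal $I$, let $\CC(I)$ be the set of elements of $R$ that
are regular modulo $I$. We use the following standard facts
(\cite{MR}, Sections 2.3, 3.2 and 4.1).

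\begin{enumerate}
\item[(R1)] The regular elements of a semiprime Noetherian ring form a
left Ore set, and the ring of fractions is semisimple Artinian. In
particular, $rc\in\CC(N)$ implies $c\in\CC(N)$. A nonzero ideal of a
prime Noetherian ring contains a regular element.
\item[(R2)] $N$ is nilpotent, and $\CC(N)=\bigcap\CC(Q)$, where $Q$
runs through the minimal prime ideals of $R$.
\item[(R3)] Each finitely generated $R$-module $M$ has a {\em reduced
rank} $\rho(M)\in\mathbb{Z}_{\geq0}$, which is additive on short exact
sequences. Moreover, $\rho(M)=0$ iff every element of $M$ is
annihilated by an element of $\CC(N)$.
\end{enumerate}

\begin{proposition}\label{integral}
Let $A$ be a filtered ring with $\gr A$ Noetherian, let $N$ be the
prime radical of $R=A_0$, and let $f\in J(A)$.
\begin{enumerate}
\item There are $d\geq0$ and $c\in\CC(N)$ such that
$cf^{d+1}\in R+Rf+\cdots+Rf^d$.
\item If $f$ is regular in $A$, then $Af$ contains an element of
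$\CC(N)$.
\end{enumerate}
\end{proposition}

{\it Proof}. Put $F_n=\sum_{i=0}^nRf^i$, $F_{-1}=0$ and
$F=\bigcup_nF_n$. These are left $R$-submodules of $A$.

Let $B=A[s]$ be the polynomial ring in a central variable, filtered by
$B_n=A_n[s]$. Then $B_0=R[s]$, and $\gr B=(\gr A)[s]$ is Noetherian.
Make $A$ a $B$-module by letting $A$ act by left multiplication and
$s$ by {\em right} multiplication by $f$. This module is generated by
$1$, and $B_0\cdot1=F$.

Define polynomials in $\mathbb{Z}[s]$ by
$$\alpha_1=1+s,\qquad\alpha_{i+1}=1+s\alpha_1\cdots\alpha_i.$$
They are monic, nonconstant and pairwise comaximal. Each $\alpha_i(f)$
lies in $1+J(A)$, and so is a unit of $A$. By Lemma \ref{comax}, there
is a monic $\alpha\in\mathbb{Z}[s]$, of degree $m\geq1$, such that
\begin{equation}\label{FaF}
F\alpha(f)=F.
\end{equation}

The left ideals $L_n=\{r\in R\,|\,rf^n\in F_{n-1}\}$ of $R$ form an
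ascending chain. Choose $d\geq 0$ such that $L_n=L_{d+1}$ for all
$n>d$. Let $w\in F_n\setminus F_{n-1}$ with $n>d$. Then
$w\in rf^n+F_{n-1}$ for some $r\notin L_n=L_{n+m}$. Since $\alpha$ is
monic,
$$w\alpha(f)\in rf^{n+m}+F_{n+m-1}.$$
Hence $w\alpha(f)\notin F_{n+m-1}$, and in particular
$w\alpha(f)\notin F_{d+m}$. Together with (\ref{FaF}), this gives
$F_{d+m}\subseteq F_d\alpha(f)$. The $R$-module $F_d\alpha(f)$ is a
homomorphic image of $F_d$. Therefore
$\rho(F_d)\leq\rho(F_{d+1})\leq\rho(F_{d+m})\leq\rho(F_d)$, and so
\begin{equation}\label{rank}
\rho(F_{d+1})=\rho(F_d).
\end{equation}

1. By (\ref{rank}), $\rho(F_{d+1}/F_d)=0$. Apply (R3) to the class of
$f^{d+1}$.

2. As $f$ is regular, the submodule $F_df$ of $F_{d+1}$ is isomorphic
to $F_d$. By (\ref{rank}), $\rho(F_{d+1}/F_df)=0$. Applying (R3) to
the class of $1$, we find $c\in\CC(N)$ with $c\in F_df\subseteq Af$.
$\Box$

\section{The radical of a prime factor ring}\label{RAD}

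The aim of this section is the following theorem. It implies Theorem
\ref{main}, and shows that it is enough to test a single prime ideal
minimal over $P\cap A_0$.

\begin{theorem}\label{prime}
Let $A$ be a filtered ring with $\gr A$ Noetherian, and let $R=A_0$.
Let $P$ be a prime ideal of $A$ such that $J(A/P)=I/P$ is nonzero.
Then, for every prime ideal $Q$ of $R$ minimal over $P\cap R$,
\begin{enumerate}
\item $I\cap R\not\subseteq Q$, and
\item $J(R/Q)\neq0$.
\end{enumerate}
\end{theorem}

Two lemmas are needed. The first is standard when $R$ is Noetherian on
both sides. To prove it in the one-sided case we use the Krull
dimension of Noetherian modules, with $\Kdim 0=-1$. Recall from
\cite{GW}, Chapter 15, that $\Kdim M=\max\{\Kdim M',\Kdim M/M'\}$ for
$M'\subseteq M$. Recall also that $\Kdim M/M'<\Kdim M$ if $M\neq0$ and
$M'\simeq M$.

\begin{lemma}\label{bimod}
Let $R$ be a Noetherian ring, and let $W$ be a $(G,R)$-bimodule that
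is Noetherian as a left $G$-module. Then there are prime ideals
$Q_1,\ldots,Q_l$ of $R$ such that right multiplication by any element
of $\bigcap_i\CC(Q_i)$ is injective on $W$.
\end{lemma}

{\it Proof}. It suffices to find, when $W\neq0$, a prime ideal $Q$ and
a nonzero sub-bimodule on which every element of $\CC(Q)$ is
injective. Repeating this in the factor bimodule gives an ascending
chain that reaches $W$ in finitely many steps. An element that is
injective on all factors of the chain is injective on $W$.

Let $\gamma$ be the least Krull dimension of a nonzero $G$-submodule
of $W$, and let $U_0$ be a submodule of that dimension. The bimodule
$U_0R$ is a finite sum of homomorphic images $U_0r$ of $U_0$, so it
has Krull dimension $\gamma$. Choose a nonzero sub-bimodule of $U_0R$
whose right annihilator $Q$ is maximal, and replace $W$ by it. By
maximality, $Q$ is prime. Every nonzero $G$-submodule of $W$ now has
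Krull dimension $\gamma$.

Choose $c_0\in\CC(Q)$ whose kernel on $W$ is maximal, and put
$U=Wc_0$. Then $U\neq0$, because $c_0\notin Q$. For $c\in\CC(Q)$, the
elements $c_0$ and $c_0c$ have the same kernel. So $c$ is injective on
$U$.

Let $r\in R$. By the left Ore condition in $R/Q$, there is
$e_1\in\CC(Q)$ with $e_1r\in Rc_0+Q$. For the same reason there is
$e_2\in\CC(Q)$ with $e_2e_1\in Rc_0+Q$. For $e=e_2e_1$ we obtain
$$Ue\subseteq U,\qquad Uer\subseteq U,\qquad Ue\simeq U.$$
Hence $(U+Ur)/U$ is a homomorphic image of $U/Ue$, and has Krull
dimension less than $\gamma$. The module $UR/U$ is a finite sum of
such modules, so $\Kdim UR/U<\gamma$.

Finally, let $c\in\CC(Q)$. Its kernel on the sub-bimodule $UR$ meets
$U$ in zero, and so embeds in $UR/U$. The kernel therefore has Krull
dimension less than $\gamma$, which forces it to be zero. $\Box$

\begin{lemma}\label{descent}
Let $A$ be a filtered ring with $\gr A$ Noetherian, and let $R=A_0$.
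There is an ideal $T$ of $R$, contained in no minimal prime ideal of
$R$, such that $J(A)\cap T\subseteq J(R)$.
\end{lemma}

{\it Proof}. Apply Lemma \ref{bimod} to $W=G=\gr A$. Let $T$ be the
intersection of those $Q_i$ that are {\em not} minimal prime ideals of
$R$, with $T=R$ if there are none. No minimal prime ideal contains
$T$, since it would contain one of these $Q_i$.

Let $b\in J(A)\cap T$ and $c=1-b$. Then $c$ is a unit of $A$. Hence
$Rc\simeq R$, and so $\rho(R/Rc)=0$. By (R3), $Rc$ meets $\CC(N)$, and
by (R1), $c\in\CC(N)$. By (R2), $c$ is regular modulo each $Q_i$ that
is minimal. Modulo each of the other $Q_i$ we have $c\equiv1$. Thus
right multiplication by $c$ is injective on $\gr A$.

Suppose that $c^{-1}\in A_n\setminus A_{n-1}$ with $n\geq1$. As
$c^{-1}c=1\in A_{n-1}$, the nonzero class of $c^{-1}$ in $A_n/A_{n-1}$
is annihilated by $c$, a contradiction. So $c^{-1}\in R$. We have
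shown that $1-b$ is a unit of $R$ for every element $b$ of the ideal
$J(A)\cap T$ of $R$. This ideal therefore lies in $J(R)$. $\Box$

{\bf Proof of Theorem \ref{prime}}. Replacing $A$ by $A/P$, we may
assume that $P=0$. Then $I=J(A)$, and $Q$ is a minimal prime ideal of
$R$.

1. By (R1), the nonzero ideal $J(A)$ of the prime Noetherian ring $A$
contains a regular element. By Proposition \ref{integral}.(2),
$J(A)\cap R$ meets $\CC(N)\subseteq\CC(Q)$. So
$J(A)\cap R\not\subseteq Q$.

2. Let $T$ be as in Lemma \ref{descent}. Neither $J(A)\cap R$ nor $T$
lies in the prime ideal $Q$, so their product does not. This product
is contained in $J(A)\cap T\subseteq J(R)$. Hence the image of $J(R)$
in $R/Q$ is a nonzero ideal contained in $J(R/Q)$. $\Box$

{\bf Proof of Theorem \ref{main}}. Let $P$ be a prime ideal of $A$,
and choose a prime ideal $Q$ of $A_0$ minimal over $P\cap A_0$. Since
$J(A_0/Q)=0$, Theorem \ref{prime}.(2) gives $J(A/P)=0$. $\Box$

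{\bf The hypotheses}. It is not enough to assume that $A$ and $A_0$
are Noetherian and that the $A_n$ are finitely generated
$A_0$-modules. For example, $\mathbb{Z}_{(p)}$ is not Jacobson, and it
has the filtration $A_n=d_n^{-1}\mathbb{Z}$, where $d_n$ is the
largest divisor of $n!$ prime to $p$.

The converse of Theorem \ref{main} is false. The ring $R[x;d/du]$ over
$R=\mathbb{Q}[u]_{(u)}$ is simple, but $R$ is not Jacobson.

\section{Ore extensions, graded rings and generalized Weyl
algebras}\label{ORE}

{\bf Ore extensions}. The first statement below answers the question
of the Introduction.

\begin{corollary}\label{ore}
Let $R$ be a Noetherian Jacobson ring. The following rings are
Jacobson:
\begin{enumerate}
\item $R[x;\s,\delta]$, for any automorphism $\s$ and any
$\s$-derivation $\delta$, and any iterated Ore extension of this kind;
\item any ring $A\supseteq R$ generated by $R$ and elements
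$x_1,\ldots,x_l$ such that $Rx_i+R=x_iR+R$ and
$x_ix_j-x_jx_i\in R+\sum_kRx_k$, for example a crossed product
$R*U(\mathfrak{g})$ with $\mathfrak{g}$ finite dimensional;
\item any ring $A\supseteq R$ that is finitely generated as a left
$R$-module (cf.\ \cite{CS,Let}).
\end{enumerate}
\end{corollary}

{\it Proof}. By Theorem \ref{main}, it suffices to give a filtration
with degree zero part $R$ and a Noetherian graded ring.

1. The degree filtration has graded ring $R[x;\s]$, which is
Noetherian (\cite{MR}, 1.2.9). The extension is again Noetherian, so
the argument can be iterated.

2. Put $A_1=R+\sum Rx_i$ and $A_n=A_1^n$. Then $\gr A$ is generated by
$R$ and finitely many commuting elements that normalize $R$. A ring
generated by a Noetherian subring $G$ and an element $z$ with $Gz=zG$
is Noetherian (\cite{MR}, 1.2.10). Adjoining the generators one at a
time shows that $\gr A$ is Noetherian.

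3. Put $A_n=A$ for $n\geq1$. Then $\gr A=R\oplus A/R$ is a Noetherian
$R$-module. $\Box$

{\bf Graded rings}. In the next result the grading is not assumed to
be strong. For group rings the result is in \cite{GM}.

\begin{corollary}\label{graded}
Let $A=\bigoplus_{g\in\Gamma}A^{(g)}$ be a Noetherian ring graded by a
polycyclic-by-finite group $\Gamma$. If the identity component $R$ is
Jacobson, then so is $A$. In particular, a generalized Weyl algebra
$D(\s,a)$ over a Noetherian Jacobson ring $D$ is Jacobson.
\end{corollary}

{\it Proof}. For a subgroup $\Gamma'$, the ring
$A'=\bigoplus_{g\in\Gamma'}A^{(g)}$ is Noetherian, because
$AL\cap A'=L$ for each left ideal $L$ of $A'$. In the same way, each
$A^{(g)}$ is a Noetherian $R$-module. By induction along a subnormal
series, we may assume that $\Gamma$ is finite or $\Gamma=\mathbb{Z}$.
The finite case is Corollary \ref{ore}.(3).

Let $\Gamma=\mathbb{Z}$ and $A^\pm=\bigoplus_{i\geq0}A^{(\pm i)}$. Let
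$L$ be a graded left ideal of $A^+$. Then $AL$ is generated by
finitely many homogeneous elements of $L$, of degrees at most $m$,
say. Their $A^+$-span contains all components of $L$ of degree at
least $m$. The remaining components are finitely generated over $R$,
so $L$ is finitely generated. Taking leading terms, we see that $A^+$
is Noetherian. By symmetry, so is $A^-$.

Filter $A$ by $A_n=\bigoplus_{|i|\leq n}A^{(i)}$. The rings $A^+$ and
$A^-$ are factor rings of $\gr A$, by two ideals with zero
intersection. So $\gr A$ is Noetherian, and Theorem \ref{main}
applies.

For $A=D(\s,a)$ the rings $A^+=D[X;\s]$ and $A^-=D[Y;\s^{-1}]$ are
Noetherian, so the previous paragraph applies directly. $\Box$

{\bf The radical of an Ore extension}. Proposition \ref{integral} also
gives information when $R$ is not Jacobson.

\begin{theorem}\label{nilp}
Let $R$ be a left and right Noetherian ring, $\s$ an automorphism and
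$\delta$ a $\s$-derivation. Then the Jacobson radical of
$S=R[x;\s,\delta]$ is nilpotent.
\end{theorem}

{\it Proof}. Let $Q$ be a minimal prime ideal of $R$, and let $K$ be
the simple Artinian quotient ring of $R/Q$. Consider the
$(S,K)$-bimodule
$$M=S\otimes_RK=\bigoplus_{n\geq0}x^nK,$$
filtered by degree. Its $n$th factor is a copy of $K$, on which
$r\in R$ acts as left multiplication by $\s^{-n}(r)$. Let $P$ be the
annihilator of $M$ in $S$. Then $P\subseteq SQ$, and
$P\cap R\subseteq\s^n(Q)$ for all $n\geq0$.

First we show that a nonzero sub-bimodule $M'$ of $M$ has finite
colength over $K$. Suppose that $M'$ has an element of degree $n$. The
coefficients of $x^n$ in the elements of $M'$ of degree at most $n$
form a nonzero right ideal of $K$, stable under left multiplication by
$R/Q$. Regular elements of $R/Q$ act on it injectively, and hence
bijectively, as it has finite length. So it is a two-sided ideal, and
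equals $K$. Multiplication by $x$ gives the same conclusion in all
higher degrees, as required. In particular, $M'$ has infinite length.

Next, $P$ is prime. Let $I_1,I_2$ be ideals of $S$ with
$I_1I_2\subseteq P$ and $I_2\not\subseteq P$. As $S$ is right
Noetherian, $I_1=\sum_{i=1}^lb_iS$. Each $b_iM$ is an image of the
right $K$-module $M/I_2M$, and so has finite length. Hence the
sub-bimodule $I_1M=\sum b_iM$ has finite length, and must be zero.

Suppose that $J(S/P)=I/P\neq0$. The ideals $\s^n(Q)$, $n\geq0$, are
minimal prime ideals of $R$, and so are minimal over $P\cap R$. Put
$\CC=\bigcap_{n\geq0}\CC(\s^n(Q))$. Left multiplication by an element
of $\CC$ preserves the degree of each nonzero element of $M$.

By (R1), (R2) and Proposition \ref{integral}.(2), applied to $S/P$,
there is $c\in I\cap\CC$. Put $f=xc\in I$. By Proposition
\ref{integral}.(1), there are $d\geq0$ and $c'\in\CC$ such that
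$$c'f^{d+1}\in R+Rf+\cdots+Rf^d+P.$$
Apply both sides to $1\otimes1\in M$. The left side gives an element
of degree exactly $d+1$, and the right side gives one of degree at
most $d$. This contradiction shows that $J(S/P)=0$.

Thus $J(S)\subseteq SQ$ for each minimal prime ideal $Q$. As $S$ is a
free right $R$-module, $J(S)\subseteq SN$. By induction,
$J(S)^j\subseteq SN^j$ for all $j\geq 1$, and $N$ is nilpotent. $\Box$

\section{Endomorphisms of simple modules}\label{END}

An algebra over a field $k$ has the {\em endomorphism property} if
every endomorphism of every simple module is algebraic over $k$.

\begin{theorem}\label{endo}
Let $A$ be a filtered $k$-algebra with $\gr A$ Noetherian and
$k\subseteq R=A_0$. If $R[y]$ has the endomorphism property, then so
does $A[y_1,\ldots,y_n]$ for every $n\geq0$.
\end{theorem}

{\it Proof}. Giving the $y_i$ degree $1$ does not change the degree
zero part, and the graded ring stays Noetherian. So we may assume that
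$n=0$.

Suppose that a simple module $M=Av$ has a transcendental endomorphism
$\theta$. Then $k(\theta)\subseteq\End_A(M)$. Let $s$ act on $M$ as
$\theta$. Apply Lemma \ref{comax} to $B=A[s]$, with $B_m=A_m[s]$, and
to the monic irreducible polynomials of $k[s]$. The lemma applies to
every infinite sequence of distinct such polynomials. So all but
finitely many of them are surjective on $R[\theta]v$.

Let $q$ be the product of the exceptions, and put
$$F=R[\theta,q(\theta)^{-1}]v\subseteq M.$$
Every irreducible polynomial in $\theta$ is bijective on $F$, so $F$
is stable under $k(\theta)$.

Let $\eta=\theta+q(\theta)^{-1}$, which is transcendental over $k$.
The element $\theta$ is a root of the monic polynomial
$(s-\eta)q(s)+1$, and $q(\theta)^{-1}=\eta-\theta$. So
$k[\theta,q(\theta)^{-1}]$ is a finitely generated $k[\eta]$-module.
Letting $y$ act as $\eta$ therefore makes $F$ a nonzero finitely
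generated $R[y]$-module.

Every nonzero element of $k[y]$ is surjective on $F$, and hence on a
simple factor module of $F$. On that simple module $y$ is a
transcendental endomorphism, a contradiction. $\Box$

{\bf A generalized Weyl algebra with one linear orbit}. In contrast to
Theorem \ref{main}, the hypothesis on $R[y]$ cannot be replaced by the
same hypothesis on $R$.

\begin{proposition}\label{example}
There is a simple Noetherian $\mathbb{C}$-algebra $R$ with the
endomorphism property such that $R[y]$ does not have it.
\end{proposition}

{\it Proof}. Define an automorphism of $\mathbb{C}[u,w]$ by
$\s(u)=u+1$ and $\s(w)=2w$. Put $\gm_j=(u-j,w-2^j)$ for
$j\in\mathbb{Z}$, so that $\s(\gm_j)=\gm_{j-1}$. Let $D$ be the
localization of $\mathbb{C}[u,w]$ at the complement of
$\bigcup_j\gm_j$, and let
$$R=D(\s,1)=D[X,X^{-1};\s].$$

A finite dimensional complex vector space is not a countable union of
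proper subspaces. So an ideal contained in $\bigcup\gm_j$ lies in one
$\gm_j$, and the $D\gm_j$ are all the maximal ideals of $D$.

A nonzero polynomial lies in only finitely many $\gm_j$. Indeed, at
$(j,2^j)$ its highest term in $w$ dominates as $j\to+\infty$, and its
lowest term dominates as $j\to-\infty$. Hence no proper nonzero ideal
of $D$ is fixed by a nontrivial power of $\s$, and $R$ is simple by
\cite{MR}, 1.8.5. Also, the fixed field of $\s$ in
$K=\mathbb{C}(u,w)$ is $\mathbb{C}$, because a fixed function takes
the same value at $(j,2^j)$ for all large $j$.

Let $M$ be a simple $R$-module. It is either $D$-torsion or
$D$-torsionfree.

In the first case, take $0\neq v\in M$ whose annihilator $\gp$ in $D$
is maximal among such annihilators. It is a nonzero prime ideal. The
$D$-modules $X^jDv$ have the distinct associated primes $\s^j(\gp)$,
so $M=\bigoplus_jX^jDv\simeq R\otimes_DD/\gp$. As $M$ is simple, $\gp$
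is a maximal ideal. The weight space of weight $\gp$ is
$\mathbb{C}v$, and so $\End_R(M)=\mathbb{C}$.

In the second case, $V=K\otimes_DM$ is a simple
$K[X,X^{-1};\s]$-module, and so is finite dimensional over $K$. The
ring $\End_R(M)$ embeds in the fixed space of the $\s$-semilinear map
$\varphi\mapsto X\varphi X^{-1}$ on $\End_K(V)$. Fixed vectors that
are independent over $K^\s=\mathbb{C}$ are independent over $K$, by
the usual shortest relation argument. So $\End_R(M)$ is finite
dimensional. Thus $R$ has the endomorphism property.

The only maximal ideal of $D$ containing $u$ is $D\gm_0$, so
$D/Du=\mathbb{C}[w]_{(w-1)}$. Let $E=\mathbb{C}(w)$ be its field of
fractions. Make
$$L=R\otimes_DE=\bigoplus_{j\in\mathbb{Z}}X^j\otimes E$$
an $R[y]$-module by letting $y$ act on $E$ as $(w-1)^{-1}$. The
summands are the eigenspaces of $u$, and $X$ permutes them
transitively. So a nonzero submodule meets $1\otimes E$. The ring
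$D[y]$ maps onto the field $E$, so the submodule contains $1\otimes E$
and equals $L$. Hence $L$ is simple, and $y$ is a transcendental
endomorphism of $L$. $\Box$

\begin{thebibliography}{99}

\bibitem{ASZ} M. Artin, L. W. Small and J. J. Zhang, Generic flatness
for strongly Noetherian algebras, {\em J. Algebra} {\bf 221} (1999),
579--610.

\bibitem{Bav} V. Bavula, The Carlitz algebras, arXiv preprint, 2005.

\bibitem{BvO} V. Bavula and F. van Oystaeyen, The simple modules of
certain generalized crossed products, {\em J. Algebra} {\bf 194}
(1997), 521--566.

\bibitem{CS} B. Cortzen and L. W. Small, Finite extensions of rings,
{\em Proc. Amer. Math. Soc.} {\bf 103} (1988), 1058--1062.

\bibitem{Duf} M. Duflo, Certaines alg\`ebres de type fini sont des
alg\`ebres de Jacobson, {\em J. Algebra} {\bf 27} (1973), 358--365.

\bibitem{GM} A. W. Goldie and G. Michler, Ore extensions and
polycyclic group rings, {\em J. London Math. Soc.} (2) {\bf 9} (1974),
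337--345.

\bibitem{Goo} K. R. Goodearl, Prime ideals in skew polynomial rings
and quantized Weyl algebras, {\em J. Algebra} {\bf 150} (1992),
324--377.

\bibitem{GL} K. R. Goodearl and E. S. Letzter, Prime ideals in skew
and $q$-skew polynomial rings, {\em Mem. Amer. Math. Soc.} {\bf 109}
(1994), no.~521.

\bibitem{GW} K. R. Goodearl and R. B. Warfield, Jr., {\em An
Introduction to Noncommutative Noetherian Rings}, 2nd ed., Cambridge
University Press, 2004.

\bibitem{Irv} R. S. Irving, Prime ideals of Ore extensions over
commutative rings, II, {\em J. Algebra} {\bf 58} (1979), 399--423.

\bibitem{Jor} D. A. Jordan, Noetherian Ore extensions and Jacobson
rings, {\em J. London Math. Soc.} (2) {\bf 10} (1975), 281--291.

\bibitem{Let} E. S. Letzter, Primitive ideals in finite extensions of
Noetherian rings, {\em J. London Math. Soc.} (2) {\bf 39} (1989),
427--435.

\bibitem{MR} J. C. McConnell and J. C. Robson, {\em Noncommutative
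Noetherian Rings}, revised ed., Amer. Math. Soc., 2001.

\bibitem{PS} K. R. Pearson and W. Stephenson, A skew polynomial ring
over a Jacobson ring need not be a Jacobson ring, {\em Comm. Algebra}
{\bf 5} (1977), 783--794.

\bibitem{Qui} D. Quillen, On the endomorphism ring of a simple module
over an enveloping algebra, {\em Proc. Amer. Math. Soc.} {\bf 21}
(1969), 171--172.

\bibitem{Wat} J. F. Watters, Polynomial extensions of Jacobson rings,
{\em J. Algebra} {\bf 36} (1975), 302--308.

\end{thebibliography}
\end{document}
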